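\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Eorth}{E_{\mathrm{orth}}(3)}
\newcommand{\Emono}{E_{\mathrm{mono}}(3)}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title{Recovering a stiffness tensor from a patch of its slowness surface, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

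\begin{document}

\begin{abstract}
De Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado proved that any open patch of a generic elastic slowness surface determines the whole surface. They also showed that the patch determines the stiffness tensor in two dimensions, and leaves four, respectively two, candidates in the orthorhombic and monoclinic classes in three dimensions. Their proofs combine scheme theory with computer algebra. We give short proofs that use neither: one explicit determinant settles irreducibility, and the tensor is read off from the slowness polynomial. A separate argument proves their conjecture that a generic triclinic tensor is determined as well. The uniqueness theorem therefore holds unconditionally, and in every dimension $n\geq2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Prelude}

An elastic material carries several kinds of waves. Suppose that we know the speed of only one kind, and only in a narrow cone of directions. For an isotropic material this is too little to identify the material, since the pressure speed does not determine the shear speed. For a typical anisotropic material it is enough. All the speeds are roots of one polynomial, and if this polynomial does not factor, then one root determines it. The polynomial in turn determines the elastic constants. The purpose of this paper is to explain both facts by arguments that can be checked with pencil and paper.

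\section{Introduction}

The phenomenon just described was discovered by de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado~\cite{dHILV}. We use their setting and terminology.

\subsection{The model}\label{sec:model}

Let $n\geq2$. A (density-normalized) \defi{stiffness tensor} is a real array $\ba=(a_{ijkl})_{1\leq i,j,k,l\leq n}$ with $a_{ijkl}=a_{jikl}=a_{klij}$. These tensors form a vector space $E(n)$, which is the space of quadratic forms $X\mapsto\sum a_{ijkl}X_{ij}X_{kl}$ on the space $\Sym_n$ of real symmetric $n\times n$ matrices. The positive definite forms make up an open cone $E^+(n)$.

A tensor in $E(3)$ is \defi{monoclinic} if $a_{ijkl}=0$ whenever the value $2$ occurs an odd number of times among $i,j,k,l$. It is \defi{orthorhombic} if the same holds for each of the values $1,2,3$. This defines subspaces $\Eorth\subset\Emono\subset E(3)$ of dimensions $9$ and $13$.

The \defi{Christoffel matrix}, \defi{slowness polynomial} and \defi{slowness surface} of $\ba$ are
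\[
\Gamma(p)_{il}=\sum_{j,k}a_{ijkl}p_jp_k,\qquad
P_\ba(p)=\det(\Gamma(p)-I),\qquad
S_\ba=\{p\in\R^n:P_\ba(p)=0\}.
\]
We also use the form of degree $2n$
\[
\tilde P_\ba(p_0,p)=\det(\Gamma(p)-p_0^2I)=p_0^{2n}P_\ba(p/p_0).
\]
This formula shows that $P_\ba$ determines the characteristic polynomial of $\Gamma(p)$ for every $p$. Objects belonging to a second tensor $\ba'$ will carry a prime.

Give $\Sym_n$ the inner product $\langle X,Y\rangle=\tr(XY)$, and define
\[
L\colon\Sym_n\to\Sym_n,\qquad L(X)_{il}=\sum_{j,k}a_{ijkl}X_{jk}.
\]
The matrices $pp^T$ span $\Sym_n$, and $\langle L(pp^T),qq^T\rangle=\sum a_{ijkl}q_ip_jp_kq_l$ is symmetric in $p$ and $q$. Hence $L$ is self-adjoint, and
\begin{equation}\label{eq:trace}
\Gamma(p)=L(pp^T),\qquad \tr\Gamma(p)=p^TL(I)p.
\end{equation}
In particular, $P_\ba$ determines the matrix $L(I)$.

A property holds for \defi{generic} elements of a real vector space if it holds outside the zero set of some non-zero polynomial. The complement of such a zero set is open and dense in both the Zariski and the Euclidean topology. Finitely many generic conditions can be imposed at once.

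\subsection{Main results}

The main theorem is the following.

\begin{mainthm}[Uniqueness from a patch]\label{thm:A}
For every $n\geq2$ there is an open and dense set $U\subset E^+(n)$, defined by the non-vanishing of a polynomial, with the following property. Let $\ba\in U$ and $\ba'\in E(n)$, and suppose that $S_{\ba'}$ contains a non-empty relatively open subset of $S_\ba$. Then
\begin{enumerate}[leftmargin=*]
\item $S_{\ba'}=S_\ba$;
\item $\ba'=\ba$.
\end{enumerate}
\end{mainthm}

For $n\in\{2,3\}$ this is \cite[Theorem~A]{dHILV}, except that for $n=3$ part (2) is proved there under a conjecture. As in that paper, the theorem follows from an irreducibility statement and a reconstruction statement.

\begin{mainthm}[Irreducibility]\label{thm:B}
The polynomials $\tilde P_\ba$ and $P_\ba$ are irreducible over $\C$ for generic $\ba$ in each of the spaces $E(n)$ with $n\geq2$, $\Eorth$, and $\Emono$.
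\end{mainthm}

\begin{mainthm}[Reconstruction]\label{thm:C}
\
\begin{enumerate}[leftmargin=*]
\item\label{it:2D} For generic $\ba\in E(2)$, the only $\ba'\in E(2)$ with $P_{\ba'}=P_\ba$ is $\ba$.
\item\label{it:orth} For generic $\ba\in\Eorth$, exactly four $\ba'\in\Eorth$ satisfy $P_{\ba'}=P_\ba$.
\item\label{it:mono} For generic $\ba\in\Emono$, exactly two $\ba'\in\Emono$ satisfy $P_{\ba'}=P_\ba$.
\end{enumerate}
\end{mainthm}

These two statements contain Theorems~C and~D of \cite{dHILV}. The case $n=3$ of our last result is the conjecture just mentioned, \cite[Conjecture~E]{dHILV}.

\begin{mainthm}[Fully anisotropic tensors]\label{thm:D}
Let $n\geq3$. For generic $\ba\in E(n)$, the only $\ba'\in E(n)$ with $P_{\ba'}=P_\ba$ is $\ba$.
\end{mainthm}

\begin{remark}
The proof of the main theorem in its original form consists of \S\ref{sec:2D}, \S\ref{sec:IP} and \S\ref{sec:irr}. Section~\ref{sec:triclinic} serves only to remove the conjectural hypothesis and to treat $n>3$. The two-layer theorem \cite[Theorem~B]{dHILV} is deduced there from the main theorem by an argument about rays, which we do not revisit.
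\end{remark}

\subsection{Related results}

The division of the problem into irreducibility and reconstruction is due to \cite{dHILV}, and so is the plan of proving irreducibility from openness and one example. There, openness comes from Grothendieck's theorem on the fibers of proper flat morphisms, and the examples are certified by computer over finite fields. We use instead the classical fact that reducible forms make up a closed set, together with an example that is quadratic in one variable. Each of the three proofs of planar reconstruction in \cite{dHILV} rests on a machine calculation, and the two symmetry classes are treated there by blow-ups, semicontinuity and Gr\"obner bases. We replace all of these by direct comparison of coefficients. The companions themselves are known: the orthorhombic ones were found by Helbig and Carcione~\cite{HC}, and the monoclinic one appears in \cite{dHILV}. It is also well known that the full Christoffel matrices, as opposed to their eigenvalues, determine the tensor; see Norris~\cite{Norris}.

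Later work has studied singularities of slowness surfaces \cite{IKK,CdHIKK}, planar media whose slowness curve is a circle together with an ellipse \cite{ISS}, and generic boundary determination from the Dirichlet-to-Neumann map \cite{ISSW}. We know of no other proof of Theorems~\ref{thm:A}--\ref{thm:C} than that of \cite{dHILV}, and of no earlier proof of Theorem~\ref{thm:D}.

Theorem~\ref{thm:D} concerns the uniqueness of a symmetric determinantal representation. The idea of studying such representations through their cofactors and the singular points of the determinant is classical; see Catanese~\cite{Catanese} and Beauville~\cite{Beauville}. Goryunov and Mond~\cite{GM} compare the cofactor and Jacobian ideals in singularity theory, and Brassil and Reichstein~\cite{BR} prove a finiteness theorem for general symmetric matrices of linear forms. Our input from commutative algebra is a theorem of Kutz~\cite{Kutz}, stated below as Theorem~\ref{thm:Kutz}.

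\subsection{Outline}

We solve the planar reconstruction problem in \S\ref{sec:2D} and reduce Theorem~\ref{thm:A} to the algebraic statements in \S\ref{sec:IP}. Theorem~\ref{thm:B} and the rest of Theorem~\ref{thm:C} are proved in \S\ref{sec:algebra}, and Theorem~\ref{thm:D} in \S\ref{sec:triclinic}.

\section{Reconstruction in dimension 2}\label{sec:2D}

In the principal axes of the known matrix $L(I)$, the six unknowns can be found one after another from linear equations. We use Voigt's abbreviations
\[
b_{11}=a_{1111},\quad b_{22}=a_{2222},\quad b_{33}=a_{1212},\quad
b_{12}=a_{1122},\quad b_{13}=a_{1112},\quad b_{23}=a_{2212},
\]
so that
\[
\Gamma(p)=\begin{pmatrix}
b_{11}p_1^2+2b_{13}p_1p_2+b_{33}p_2^2 & b_{13}p_1^2+(b_{12}+b_{33})p_1p_2+b_{23}p_2^2\\
b_{13}p_1^2+(b_{12}+b_{33})p_1p_2+b_{23}p_2^2 & b_{33}p_1^2+2b_{23}p_1p_2+b_{22}p_2^2
\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}(\ref{it:2D})]
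Suppose that $P_{\ba'}=P_\ba$. Then $L'(I)=L(I)$ by \eqref{eq:trace}. Rotate the coordinates, for both tensors at once, so that this matrix is diagonal. Since $L(I)=\Gamma(e_1)+\Gamma(e_2)$, both tensors now satisfy $b_{23}=-b_{13}$. Writing $c_{ij}$ for the coefficient of $p_1^ip_2^j$ in $P_\ba$, we find
\begin{align*}
c_{20}&=-(b_{11}+b_{33}), & c_{40}&=b_{11}b_{33}-b_{13}^2, & c_{31}&=-2b_{13}(b_{11}+b_{12}),\\
c_{02}&=-(b_{22}+b_{33}), & c_{04}&=b_{22}b_{33}-b_{13}^2, & c_{13}&=2b_{13}(b_{22}+b_{12}).
\end{align*}
If $(b_{11}-b_{22})b_{13}\neq0$, this system has only one solution:
\begin{gather*}
b_{33}=\frac{c_{40}-c_{04}}{c_{02}-c_{20}},\qquad
b_{13}=\frac{c_{31}+c_{13}}{2(c_{20}-c_{02})},\\
b_{11}=-c_{20}-b_{33},\qquad b_{22}=-c_{02}-b_{33},\qquad b_{12}=\frac{c_{13}}{2b_{13}}-b_{22}.
\end{gather*}
Hence $\ba'=\ba$.

It remains to see that the condition is generic. In the rotated coordinates the off-diagonal entry of $L^2(I)=(b_{11}+b_{33})\Gamma(e_1)+(b_{22}+b_{33})\Gamma(e_2)$ is $(b_{11}-b_{22})b_{13}$. So the condition says that $L(I)$ and $L^2(I)$ do not commute. In this form it is invariant under rotations, and it asks for the non-vanishing of a polynomial on $E(2)$ that is not identically zero.
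\end{proof}

\section{The inverse problem}\label{sec:IP}

\begin{lemma}\label{lem:patch}
Let $\ba,\ba'\in E(n)$, with $\tilde P_\ba$ irreducible. If $S_{\ba'}$ contains a non-empty relatively open subset $V$ of $S_\ba$, then $P_{\ba'}=P_\ba$.
\end{lemma}

\begin{proof}
The ordered eigenvalues of $\Gamma(p)$ are continuous and $2$-homogeneous in $p\in\R^n$. Fix $p^*\in V$. One of these functions, say $\mu$, has $\mu(p^*)=1$. For all $p$ near $p^*$ the point $p/\sqrt{\mu(p)}$ lies in $V$, so $p_0=\sqrt{\mu(p)}$ is a common root of $\tilde P_\ba(p_0,p)$ and $\tilde P_{\ba'}(p_0,p)$. As polynomials in $p_0$, both have leading term $(-1)^np_0^{2n}$. Their resultant with respect to $p_0$ thus vanishes on an open subset of $\R^n$, and hence identically. So they have a non-constant common factor, which must be $\tilde P_\ba$. Since the leading terms agree, $\tilde P_{\ba'}=\tilde P_\ba$.
\end{proof}

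\begin{proof}[Proof of Theorem~\ref{thm:A}]
For generic $\ba\in E(n)$, Theorem~\ref{thm:B} and Lemma~\ref{lem:patch} give $P_{\ba'}=P_\ba$, which proves (1). Part (2) then follows from Theorem~\ref{thm:C}(\ref{it:2D}) if $n=2$ and from Theorem~\ref{thm:D} if $n\geq3$. Take for $U$ the intersection of the resulting generic set with the open cone $E^+(n)$.
\end{proof}

In the same way, a patch determines a generic orthorhombic or monoclinic tensor, within its class, up to the companions counted in Theorem~\ref{thm:C}.

\section{The algebra of slowness polynomials}\label{sec:algebra}

\subsection{Irreducibility}\label{sec:irr}

One example serves for all dimensions and both symmetry classes.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\ba_0$ be obtained from the tensor $\delta_{ij}\delta_{kl}$ by adding $1$ to the components $a_{jjjj}$ with $j\geq2$. It is orthorhombic when $n=3$, and its Christoffel matrix is
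\[
\Gamma(p)=pp^T+\diag(0,p_2^2,\dots,p_n^2).
\]
The identity $\det(D-pp^T)=(1-p^TD^{-1}p)\det D$ gives $(-1)^nP_{\ba_0}=C-Bp_1^2$, where $B,C\in\C[p_2,\dots,p_n]$ are given by
\[
B=\prod_{j\geq2}(1-p_j^2),\qquad \frac CB=1-\sum_{j\geq2}\frac{p_j^2}{1-p_j^2}.
\]
The function $C/B$ has a simple pole along each hyperplane $p_j=\pm1$, $j\geq2$. Therefore $B$ and $C$ are coprime, and $C/B$ is not a square in $\C(p_2,\dots,p_n)$. By Gauss's lemma $C-Bp_1^2$ is irreducible. Its degree is $2n$, so $\tilde P_{\ba_0}$ is irreducible too.

Let $V_d$ be the space of complex forms of degree $d$ in $p_0,\dots,p_n$. The reducible forms of degree $2n$ make up the images of the multiplication maps
\[
\PP(V_d)\times\PP(V_{2n-d})\to\PP(V_{2n}),\qquad 0<d<2n,
\]
and the image of a projective variety under a morphism is Zariski closed \cite[Ch.~1, \S5.2]{Shafarevich}. So some polynomial $f$ on $V_{2n}$ vanishes on all reducible forms but not at $\tilde P_{\ba_0}$. The real polynomial $\ba\mapsto|f(\tilde P_\ba)|^2$ is non-zero on each space in the statement, because that space contains $\ba_0$. Outside its zero set $\tilde P_\ba$ is irreducible, and then so is its dehomogenization $P_\ba$.
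\end{proof}

\subsection{Orthorhombic tensors}

The six numbers $m_{ij}=m_{ji}=a_{ijji}$ and the three numbers $s_{ij}=a_{iijj}+a_{ijij}$, $i<j$, are linear coordinates on $\Eorth$. In these coordinates
\[
\Gamma_{ii}=\sum_jm_{ij}p_j^2,\qquad \Gamma_{ij}=s_{ij}p_ip_j\quad(i<j).
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}(\ref{it:orth})]
Assume that the six $m_{ij}$ are distinct and that $s_{12}s_{13}s_{23}\neq0$. Let $P_{\ba'}=P_\ba$. The matrices $\Gamma(e_i)=\diag(m_{i1},m_{i2},m_{i3})$ and $\Gamma'(e_i)$ have the same eigenvalues. For $i\neq j$ the number $m'_{ij}$ is therefore an eigenvalue of both $\Gamma(e_i)$ and $\Gamma(e_j)$, which forces $m'_{ij}=m_{ij}$. Taking traces gives $m'_{ii}=m_{ii}$. Thus $\Gamma$ and $\Gamma'$ have the same diagonal. With $k$ denoting the index other than $i$ and $j$, we have
\[
P_\ba-\prod_i(\Gamma_{ii}-1)=\sum_{i<j}s_{ij}^2p_i^2p_j^2(1-\Gamma_{kk})+2s_{12}s_{13}s_{23}\,p_1^2p_2^2p_3^2 .
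\]
The quartic terms on the right determine each $s_{ij}^2$, and the sextic terms then determine $s_{12}s_{13}s_{23}$. Hence $\ba'$ arises from $\ba$ by changing the signs of an even number of the $s_{ij}$. Conversely, these four distinct tensors have the same slowness polynomial, by the same formula.
\end{proof}

\subsection{Monoclinic tensors}

Let $\ba\in\Emono$. Its components with all indices in $\{1,3\}$ form a planar tensor $\bg\in E(2)$, with Christoffel matrix $G$. The other components are encoded by $m=a_{2222}$ and the symmetric $2\times2$ matrices
\[
N=(a_{i22l})_{i,l\in\{1,3\}},\qquad K=(a_{il22}+a_{i22l})_{i,l\in\{1,3\}}.
\]
Thus $(\bg,N,K,m)$ are linear coordinates on $\Emono$. Put $u=(p_1,p_3)^T$ and $y=p_2$. With rows and columns in the order $1,3,2$,
\[
\Gamma(p)=\begin{pmatrix}G(u)+y^2N & yKu\\ y(Ku)^T & u^TNu+my^2\end{pmatrix}.
\]
Writing $H=G(u)+y^2N-I$, and $\adj$ for the adjugate, we obtain
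\begin{equation}\label{eq:mono}
P_\ba=(u^TNu+my^2-1)\det H-y^2\,u^TK(\adj H)Ku.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(\ref{it:mono})]
Assume that $P_\bg$ is irreducible of degree $4$ and determines $\bg$, that $K$ is invertible, and that $KN\neq NK$. These conditions are generic by Theorems~\ref{thm:B} and~\ref{thm:C}(\ref{it:2D}). Let $P_{\ba'}=P_\ba$. Setting $y=0$ gives
\[
(u^TNu-1)P_\bg(u)=(u^TN'u-1)P_{\bg'}(u).
\]
The irreducible quartic $P_\bg$ must divide $P_{\bg'}$, and both have constant term $1$, so they are equal. Hence $\bg'=\bg$ and $N'=N$. The trace of $\Gamma(e_2)$ gives $m'=m$.

The last term of \eqref{eq:mono} is therefore the same for $K$ and $K'$. For $2\times2$ matrices,
\[
\adj H=\adj G(u)+y^2\bigl((\tr N)I-N\bigr)-I,
\]
so the terms of degree two in $u$ yield $K'^2=K^2$ and $K'NK'=KNK$. In other words, $O=K'K^{-1}$ is orthogonal and commutes with $N$. Choose an orthonormal basis that diagonalizes $N$. Since $KN\neq NK$, the eigenvalues of $N$ are distinct and the off-diagonal entry of $K$ is non-zero. The first fact makes $O$ diagonal with entries $\pm1$. The second, with the symmetry of $K'=OK$, makes the two signs equal. Thus $K'=\pm K$. By \eqref{eq:mono}, both signs give the same slowness polynomial.
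\end{proof}

\section{Fully anisotropic tensors}\label{sec:triclinic}

We now prove Theorem~\ref{thm:D}, so $n\geq3$. The plan is to show that the slowness polynomial determines the linear span of the cofactors of $\lambda I-\Gamma(p)$, then the operator $L^2$, and finally $L$.

\subsection{Set-up}

Write $L(X)_{il}=\sum_{j,k}L_{il,jk}X_{jk}$ with $L_{il,jk}=\frac12(a_{ijkl}+a_{ikjl})$. Then
\[
a_{ijkl}=L_{il,jk}+L_{ik,jl}-L_{ij,kl}.
\]
So $\ba\mapsto L$ is injective. By equality of dimensions, it identifies $E(n)$ with the space of \emph{all} self-adjoint operators on $\Sym_n$.

Let $x=(\lambda,p)$ denote a point of $\C^{n+1}$, let $R=\C[\lambda,p_1,\dots,p_n]$, and let $\partial_0,\dots,\partial_n$ be the partial derivatives. Set
\[
A(x)=\lambda I-\Gamma(p),\qquad \chi=\det A\in R.
\]
Let $\fc\subset R$ be the ideal generated by the entries of $\adj A$, and let $\fj=(\chi,\partial_0\chi,\dots,\partial_n\chi)$. The ideal $\fj$ depends only on $P_\ba$. The identities
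\begin{equation}\label{eq:Jacobi}
A\adj A=(\adj A)A=\chi I,\qquad \partial_i\chi=\tr\bigl((\adj A)\,\partial_iA\bigr)
\end{equation}
show that $\fj\subset\fc$ for every tensor.

We use the following consequence of the theorem of Kutz that ideals of minors of symmetric matrices are perfect when their grade is maximal. A short proof of the case needed here, by an explicit free resolution of length three, is given in \cite{GT}.

\begin{theorem}[Kutz \cite{Kutz}]\label{thm:Kutz}
Suppose that the $(n-1)\times(n-1)$ minors of a symmetric $n\times n$ matrix over $R$ generate a proper ideal of height at least $3$. Then every associated prime of this ideal has height exactly $3$.
\end{theorem}

\subsection{Two generic conditions}

We shall require the following of $\ba$.
\begin{enumerate}[leftmargin=3em]
\item[(G1)] The matrices $L^{2k}(I)$, $1\leq k\leq\dim\Sym_n$, form a basis of $\Sym_n$.
\item[(G2)] For every $x\in\C^{n+1}\setminus\{0\}$, the linear map
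\begin{equation}\label{eq:transversal}
\C^{n+1}\times\C^{n\times n}\to\Sym_n\otimes\C,\qquad
(\xi,B)\mapsto\sum_i\xi_i\,\partial_iA(x)+BA(x)+A(x)B^T
\end{equation}
is surjective.
\end{enumerate}
Condition (G1) implies that $L$ is invertible. To interpret (G2), recall that the complex symmetric matrices of corank $k$ form a single congruence orbit $\Sigma_k$. It has codimension $k(k+1)/2$, and its tangent space at $M$ consists of the matrices $BM+MB^T$. So (G2) says that, away from the origin, $A$ is transverse to every $\Sigma_k$. It implies that
\begin{equation}\label{eq:dim}
Z_k\coloneqq\{x\neq0:A(x)\in\Sigma_k\}\quad\text{is empty or has dimension}\quad n+1-\tfrac12k(k+1).
\end{equation}

\begin{lemma}\label{lem:generic}
A generic $\ba\in E(n)$ satisfies \textup{(G1)} and \textup{(G2)}.
\end{lemma}

\begin{proof}
Condition (G1) is the non-vanishing of a determinant. By Vandermonde's formula it holds when $L$ has distinct positive eigenvalues and no eigenvector orthogonal to $I$.

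Condition (G2) is automatic at points with $p=0$, where $A=\lambda I$ is invertible. For the other points, allow $\ba\in E(n)\otimes\C$. A complex symmetric matrix can send a given non-zero vector to any vector, so $\ba\mapsto L(pp^T)$ is onto $\Sym_n\otimes\C$ when $p\neq0$. Hence $(\ba,x)\mapsto A(x)$ is a submersion on $\{p\neq0\}$. By the parametric form of Sard's theorem \cite[Ch.~2, \S3]{GP}, the complex tensors that violate (G2) form a null set. This set is the projection of a constructible set of pairs $(\ba,x)$, so it is constructible by Chevalley's theorem. A constructible null set lies in the zero set of a non-zero polynomial, and such a polynomial cannot vanish on all of $E(n)$.
\end{proof}

\subsection{Recovering the cofactors}

Nothing generic is assumed of $\ba'$ in what follows.

\begin{lemma}\label{lem:cofactors}
If $\ba$ satisfies \textup{(G2)} and $P_{\ba'}=P_\ba$, then there is a linear map $\Phi\colon\Sym_n\to\Sym_n$ whose complexification satisfies $\adj A(x)=\Phi(\adj A'(x))$ for all $x$.
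\end{lemma}

\begin{proof}
The map \eqref{eq:transversal} is given by a matrix with entries in $R$. Fix $x\neq0$, and let $h\in R$ be a maximal minor of this matrix with $h(x)\neq0$. By Cramer's rule, for each constant symmetric matrix $Y$ there are $\xi$ and $B$ with entries in $R$ such that
\[
hY=\sum_i\xi_i\,\partial_iA+BA+AB^T.
\]
Multiply by $\adj A$ and take the trace. By \eqref{eq:Jacobi},
\[
h\tr\bigl((\adj A)Y\bigr)=\sum_i\xi_i\,\partial_i\chi+2\chi\tr B\in\fj.
\]
Thus $h\fc\subset\fj=\fj'\subset\fc'$. As $x\neq0$ was arbitrary, the ideal $\fq=\{h\in R:h\fc\subset\fc'\}$ has no zeros outside the origin.

It follows that every non-zero point where $\fc'$ vanishes is a zero of $\fc$, and so lies in some $Z_k$ with $k\geq2$. By \eqref{eq:dim}, the height of $\fc'$ is at least $3$. The ideal $\fc'$ is proper because $A'(0)=0$. By Theorem~\ref{thm:Kutz}, each associated prime of $\fc'$ has a zero set of dimension $n-2\geq1$, and therefore does not contain $\fq$. By prime avoidance, some $h\in\fq$ is not a zero divisor modulo $\fc'$. Then $h\fc\subset\fc'$ gives $\fc\subset\fc'$.

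Grade $R$ by $\deg\lambda=2$ and $\deg p_i=1$. All entries of $\adj A$ and $\adj A'$ are homogeneous of the same degree $2n-2$. So each entry of $\adj A$ is a combination of the entries of $\adj A'$ with constant coefficients. Taking real parts, we may choose these coefficients real.
\end{proof}

\subsection{Recovering the tensor}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:generic} we may assume (G1) and (G2). Let $P_{\ba'}=P_\ba$, and take $\Phi$ from Lemma~\ref{lem:cofactors}. We have
\[
\adj A=\lambda^{n-1}I+\lambda^{n-2}\bigl(\Gamma-(\tr\Gamma)I\bigr)+\cdots,
\]
and likewise for $A'$, with $\tr\Gamma'=\tr\Gamma$. Comparing these two coefficients gives $\Phi(I)=I$ and $\Phi(\Gamma'(p))=\Gamma(p)$, that is, $\Phi L'=L$. Since $L$ is invertible, so is $\Phi$. Its inverse $\Psi$ satisfies
\[
\Psi(I)=I,\qquad L'=\Psi L,\qquad \adj A'=\Psi(\adj A).
\]

\emph{Step 1: $\Psi(vv^T)$ has rank at most one for every $v\in\C^n$.}
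For fixed $v$, the system $A(x)v=0$ consists of $n$ polynomial equations in $n+1$ unknowns, and $x=0$ solves it. Its solution set thus has positive dimension, and contains some $x\neq0$.

For $k\geq2$, the set of pairs $(x,v)$ with $x\in Z_k$ and $A(x)v=0$ has dimension at most $n+1-\frac12k(k+1)+k\leq n$, by \eqref{eq:dim}. The non-empty fibers of its projection to $v$ have positive dimension, being stable under $(\lambda,p)\mapsto(t^2\lambda,tp)$ for $t\in\C^*$. So the image of this projection has dimension at most $n-1$.

Hence for a dense set of $v\in\C^n$ there is an $x$ such that $\ker A(x)$ is the line $\C v$. Then $\adj A(x)=c\,vv^T$ with $c\neq0$. The matrix $c\,\Psi(vv^T)=\adj A'(x)$ has rank at most one, because $\det A'(x)=\chi(x)=0$. The claim follows for all $v$ by continuity.

\emph{Step 2: $\Psi$ is an isometry of $\Sym_n$.}
Write $X\in\Sym_n$ as $\sum_i\mu_iv_iv_i^T$ with $v_1,\dots,v_n$ orthonormal. By Step~1, $\Psi(v_iv_i^T)=w_iw_i^T$ for some $w_i\in\C^n$. The matrix $W$ with columns $w_i$ satisfies $WW^T=\Psi(I)=I$. So $\Psi(X)=W\diag(\mu_1,\dots,\mu_n)W^{-1}$, and $\tr(\Psi(X)^2)=\tr(X^2)$.

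\emph{Step 3: $L'=L$.}
Both operators are self-adjoint, so Step~2 gives
\[
L'^2=(\Psi L)^*(\Psi L)=L^2.
\]
Also $L'(I)=L(I)$, by \eqref{eq:trace}. Therefore, for all $k$,
\[
L'\bigl(L^{2k}(I)\bigr)=L'^{2k}\bigl(L'(I)\bigr)=L^{2k}\bigl(L(I)\bigr)=L\bigl(L^{2k}(I)\bigr).
\]
By (G1) the operators $L'$ and $L$ agree on a basis. Hence $\ba'=\ba$.
\end{proof}

\end{document}
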